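\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\newcommand{\iso}{\cong}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\Bbbk}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gHom}{\mathrm{Hom}^{\bullet}}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\so}{\s{O}}
\newcommand{\sod}{\s{O}_{\Delta}}
\newcommand{\cone}[1]{\mathsf{C}(#1)}
\newcommand{\FM}[1]{\Phi_{#1}}
\newcommand{\ST}[1]{\mathsf{T}_{#1}}
\newcommand{\TK}[1]{\s{T}_{#1}}
\newcommand{\fun}{\mathsf{F}}
\newcommand{\Ker}{\s{K}}
\newcommand{\exc}[1]{\s{E}_{#1}}
\newcommand{\pt}{\mathrm{pt}}
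\newcommand{\Ps}{\mathbb{P}}
\newcommand{\mor}[1]{\xrightarrow{#1}}
\newcommand{\isomor}{\mor{\sim}}

\begin{document}

\title[Exceptional sequences and compositions of twists]
{Exceptional sequences and compositions of twists: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Canonaco identifies the composition of the twists along
the image of a full exceptional sequence under a suitable
Fourier--Mukai functor with the cone of the counit of that functor. We
give a short proof, at the level of kernels and under the original
hypotheses, in which each twist costs one octahedron and one use of
the five lemma. It needs neither a resolution of the diagonal nor
functorial cones, and it yields a distinguished triangle also for
sequences that are not full, or not exceptional.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth proper variety or stack. A basic source of
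autoequivalences of its bounded derived category $\Db(X)$ is the
construction of Seidel and Thomas \cite{ST}. To any $\s{S}\in\Db(X)$
it attaches the kernel and the Fourier--Mukai functor
\[\TK{\s{S}}:=\cone{\mu_{\s{S}}\colon\s{S}\boxtimes\s{S}^\vee\to\sod},
\qquad\ST{\s{S}}:=\FM{\TK{\s{S}}},\]
where $\mathsf{C}$ stands for the cone and $\mu_{\s{S}}$ is restriction
to the diagonal followed by contraction. The \emph{twist} $\ST{\s{S}}$
is an equivalence when $\s{S}$ is spherical.

Canonaco \cite{C} found a general relation among twists. Let $Y$ be a
second variety or stack, with a \emph{full exceptional sequence}
$(\exc{0},\dots,\exc{m})$. Thus, writing $\gHom$ for morphisms of all
degrees, $\gHom(\exc{i},\exc{i})$ is the base field,
$\gHom(\exc{j},\exc{i})=0$ for $i<j$, and the $\exc{i}$ generate
$\Db(Y)$. Suppose that $\fun=\FM{\Ker}\colon\Db(Y)\to\Db(X)$ induces
bijections
\begin{equation}\label{cond}
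\gHom(\exc{i},\exc{j})\isomor\gHom(\fun(\exc{i}),\fun(\exc{j}))
\qquad\text{for }0\le i<j\le m.
\end{equation}
Let $\Ker^!$ be the kernel of the right adjoint of $\fun$, and
$\mu_{\Ker}\colon\Ker\star\Ker^!\to\sod$ the counit, where $\star$ is
composition of kernels. Then \cite[Theorem 4.2]{C} states that
\begin{equation}\label{rel}
\ST{\fun(\exc{0})}\circ\cdots\circ\ST{\fun(\exc{m})}\iso
\FM{\cone{\mu_{\Ker}}}.
\end{equation}
When $\fun$ is restriction to an anticanonical divisor $X\subset Y$,
the right hand side is the tensor product with $\so_X(-X)[2]$; for
weighted projective spaces this case is due to Canonaco and Karp
\cite{CK}. When $\fun$ is push-forward from a divisor $Y\subset X$ on
which $\omega_X$ is trivial, it is the tensor product with $\so_X(Y)$
(see \cite[Section 5]{C} for both computations). The purpose of this
note is to give a simpler proof of \eqref{rel} (Theorem \ref{mthm}).

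The proof in \cite{C} resolves the diagonal of $Y$ by means of the
dual exceptional sequence, transports the resolution to $X\times X$,
and matches its truncations with the partial compositions of the
twists. Most of the work goes into identifying morphisms between
cones, and a result on cones in categories with finite-dimensional
morphism spaces is needed at the end. Later treatments concern a
spherical functor whose source has a semiorthogonal decomposition
compatible with the cotwist. The resulting factorization of the twist
is proved by Addington and Aspinwall, following Kuznetsov
\cite[Theorem 11]{AA}, and by Halpern-Leistner and Shipman
\cite[Theorem 4.14]{HS}, who realize twists as mutations in a glued dg
category. Barbacovi \cite{Ba} goes in the opposite direction and glues
two spherical functors into one. The natural short argument for two
components (cf.\ \cite{AA}) writes the composition of two twists as
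the double cone of a square of functors, and compares this square with
one formed by the projection functors of the decomposition. It relies
on functorial cones, on a resolution of the identity by projections,
and on an identification of the maps in the two squares.

Our argument needs none of these, and is easiest to explain on a
single object $\s{B}\in\Db(X)$. Start from the counit
$\fun(\s{A})\to\s{B}$, where $\s{A}=\FM{\Ker^!}(\s{B})$. By adjunction
$\gHom(\exc{m},\s{A})$ and $\gHom(\fun(\exc{m}),\s{B})$ are the same
space $V$. Coning off $\fun(\exc{m})\otimes V$ from both ends of the
counit therefore gives a morphism
\[\fun(\ST{\exc{m}}(\s{A}))\to\ST{\fun(\exc{m})}(\s{B})\]
with the same cone. By \eqref{cond} and the five lemma, this morphism
still behaves like a counit when tested on $\exc{0},\dots,\exc{m-1}$,
so the step can be repeated. After $m+1$ steps the source is zero,
because the sequence is full. Hence the target is the cone of the
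counit. To obtain an isomorphism of kernels we run this argument on
the object $\sod$, with the second factor of $X\times X$ as a space of
parameters. The induction remembers only a universal property, which
\emph{every} morphism supplied by the octahedral axiom inherits. So no
morphism between cones ever has to be identified.

For arbitrary objects $\exc{i}$ satisfying \eqref{cond}, the same
steps give the triangle \eqref{tri} below. A triangle of this shape
was obtained by Kuznetsov \cite[Section 3]{Ku} for a spherical functor
and the rotation functors of a rectangular Lefschetz decomposition, by
an induction with an explicitly constructed morphism of functors (see
also \cite[Section 4]{KP}). That triangle and the relation between
twists and mutations in \cite{HS} are the closest precedents known to
us. Sections \ref{kernels} and \ref{full} prove the standard facts that
we need, the argument proper is in Section \ref{main}, and Section
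\ref{appl} treats incomplete compositions of twists.

\subsection*{Notation}
The setting is that of \cite{C}. The base field $\K$ is arbitrary, and
$\pt:=\spec\K$. The letters $X$, $Y$, $Z$ denote connected smooth
proper Deligne--Mumford stacks over $\K$ with the resolution property.
All functors are derived. As in \cite{C}, we use the usual formalism
on bounded derived categories of coherent sheaves: flat base change,
the projection formula and Grothendieck duality. Projections from a
product are written $\pi_i$ and $\pi_{ij}$, and
$\s{S}\boxtimes\s{V}:=\pi_1^*\s{S}\otimes\pi_2^*\s{V}$. The diagonal
morphism is $\delta$, and $\sod:=\delta_*\so$. Conventions on
triangulated categories are in the appendix.

\section{Kernels and evaluation morphisms}\label{kernels}

The composition of $\Ker\in\Db(X\times Y)$ and $\s{L}\in\Db(Y\times Z)$
is
\[\Ker\star\s{L}:=\pi_{13*}(\pi_{12}^*\Ker\otimes\pi_{23}^*\s{L})
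\in\Db(X\times Z).\]
It is exact in each variable. For $Z=\pt$ it is $\FM{\Ker}(\s{L})$, by
definition, and for $Y=\pt$ it is $\Ker\boxtimes\s{L}$. Base change and
the projection formula show that $\sod$ is a unit, and identify both
bracketings of $\Ker\star\s{L}\star\s{M}$ with
$\pi_{14*}(\pi_{12}^*\Ker\otimes\pi_{23}^*\s{L}\otimes\pi_{34}^*\s{M})$
(cf.\ \cite{CW}). In particular
$\FM{\Ker}\circ\FM{\s{L}}\iso\FM{\Ker\star\s{L}}$, and
\begin{equation}\label{box}
\Ker\star(\s{E}\boxtimes\s{V})\iso\FM{\Ker}(\s{E})\boxtimes\s{V},
\end{equation}
naturally in $\s{E}\in\Db(Y)$ and $\s{V}\in\Db(Z)$. We treat
\eqref{box} as an equality. Since all our complexes are perfect, the
same two formulas give the K\"unneth isomorphism
\begin{equation}\label{kunneth}
\boxtimes\colon\gHom(\s{E}',\s{E})\otimes_{\K}\gHom(\s{W},\s{V})\isomor
\gHom(\s{E}'\boxtimes\s{W},\s{E}\boxtimes\s{V}).
\end{equation}

To define the counit, put $\Omega:=\pi_2^*\omega_Y[\dim Y]$ on
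$X\times Y$ and $\Ker^!:=\Ker^\vee\otimes\Omega$, regarded as an object
on $Y\times X$. On $X\times Y\times X$ the object $\pi_{13}^!\sod$ is
the push-forward of $\Omega$ along $(x,y)\mapsto(x,y,x)$. So duality
gives, naturally in $\s{P}\in\Db(Y\times X)$,
\[\gHom(\Ker\star\s{P},\sod)\iso\gHom(\Ker\otimes\s{P},\Omega)\iso
\gHom(\s{P},\Ker^!),\]
where in the middle term $\s{P}$ is regarded on $X\times Y$. The
morphism $\mu_{\Ker}\colon\Ker\star\Ker^!\to\sod$ is the one that
corresponds to the contraction $\Ker\otimes\Ker^!\to\Omega$. This
contraction is adjoint both to $\id_{\Ker}$, which is the description
used in \cite{C}, and to $\id_{\Ker^!}$. By naturality we get
bijections
\begin{equation}\label{counit}
\gHom(\s{P},\Ker^!)\isomor\gHom(\Ker\star\s{P},\sod),\qquad
u\mapsto\mu_{\Ker}\circ(\Ker\star u).
\end{equation}

\begin{defi}
Let $\s{S}\in\Db(Z)$, $\s{V}\in\Db(X)$ and $\s{B}\in\Db(Z\times X)$. A
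morphism $e\colon\s{S}\boxtimes\s{V}\to\s{B}$ is an \emph{evaluation}
if the map
\[\gHom(\s{W},\s{V})\to\gHom(\s{S}\boxtimes\s{W},\s{B}),\qquad
w\mapsto e\circ(\id\boxtimes w)\]
is bijective for every $\s{W}\in\Db(X)$.
\end{defi}

For $X=\pt$ this is the usual map
$\s{S}\otimes_{\K}\gHom(\s{S},\s{B})\to\s{B}$, whose cone is
$\ST{\s{S}}(\s{B})$ by \cite{ST}. The same holds with parameters.

\begin{lemm}\label{eval}
For all $\s{S}$ and $\s{B}$ there is an evaluation
$\s{S}\boxtimes\s{V}\to\s{B}$, and the cone of any evaluation is
isomorphic to $\TK{\s{S}}\star\s{B}$.
\end{lemm}

\begin{proof}
Put $\s{M}:=\pi_1^*\s{S}^\vee\otimes\s{B}$, and let
$c\colon\pi_2^*\pi_{2*}\s{M}\to\s{M}$ be the counit. The right adjoint
of $\s{S}\boxtimes-=\pi_1^*\s{S}\otimes\pi_2^*(-)$ sends $\s{B}$ to
$\pi_{2*}\s{M}$, and the counit of this adjunction is
\[e\colon\pi_1^*\s{S}\otimes\pi_2^*\pi_{2*}\s{M}\mor{\id\otimes c}
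\pi_1^*\s{S}\otimes\s{M}\mor{\text{contraction}}\s{B}.\]
Thus $e$ is an evaluation, and by Yoneda's lemma any other differs
from $e$ by an isomorphism of the source. It remains to identify $e$
with $\mu_{\s{S}}\star\s{B}$, whose cone is $\TK{\s{S}}\star\s{B}$.

The map $d:=\delta\times\id\colon Z\times X\to Z\times Z\times X$ is a
section of both $\pi_{13}$ and $\pi_{23}$. By the projection formula
and the definition of $\mu_{\s{S}}$, the morphism
$\mu_{\s{S}}\star\s{B}$ is
\[\pi_1^*\s{S}\otimes\pi_{13*}\pi_{23}^*\s{M}\mor{\id\otimes r}
\pi_1^*\s{S}\otimes\s{M}\mor{\text{contraction}}\s{B},\]
where $r$ is restriction along $d$. The base change isomorphism
$\pi_2^*\pi_{2*}\s{M}\isomor\pi_{13*}\pi_{23}^*\s{M}$ is by definition
adjoint to $\pi_{23}^*(c)$. Hence its composition with $r$ is
$d^*\pi_{23}^*(c)=c$, as required.
\end{proof}

\section{Twists along a full exceptional sequence}\label{full}

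The twist along an exceptional object is the left mutation through it,
so the following fact is classical (see \cite{Bo}).

\begin{lemm}\label{zero}
Let $(\exc{0},\dots,\exc{m})$ be a full exceptional sequence in
$\Db(Y)$. Then $\ST{\exc{i}}$ maps
$\{\exc{i+1},\dots,\exc{m}\}^\perp$ into
$\{\exc{i},\dots,\exc{m}\}^\perp$, and the kernel
$\s{L}:=\TK{\exc{0}}\star\cdots\star\TK{\exc{m}}$ is zero.
\end{lemm}

\begin{proof}
Let $\s{G}\in\{\exc{i+1},\dots,\exc{m}\}^\perp$. The object
$\ST{\exc{i}}(\s{G})$ is the cone of the evaluation
$\exc{i}\otimes_{\K}\gHom(\exc{i},\s{G})\to\s{G}$. The functor
$\gHom(\exc{j},-)$ turns this morphism into an isomorphism if $j=i$,
and kills both its ends if $j>i$. This proves the first claim.
Consequently $\FM{\s{L}}$ takes values in
$\{\exc{0},\dots,\exc{m}\}^\perp=0$.

Now let $y\colon\spec\K'\to Y$ be a point, with $\K'/\K$ finite. Then
$\FM{\s{L}}(y_*\so)=0$ is the push-forward of $(\id\times y)^*\s{L}$
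along the finite morphism $Y\times\spec\K'\to Y$. So
$(\id\times y)^*\s{L}=0$ for every such $y$. By Nakayama's lemma
$\s{L}$ has no highest nonzero cohomology sheaf, that is, $\s{L}=0$.
\end{proof}

\section{Main Theorem}\label{main}

Fix $\Ker\in\Db(X\times Y)$ and put $\fun:=\FM{\Ker}$.

\begin{defi}
Let $\s{A}\in\Db(Y\times X)$, $\s{B}\in\Db(X\times X)$ and
$\s{E}\in\Db(Y)$. A morphism $\varphi\colon\Ker\star\s{A}\to\s{B}$ is
\emph{$\s{E}$-universal} if the map
\[\gHom(\s{E}\boxtimes\s{W},\s{A})\to
\gHom(\fun(\s{E})\boxtimes\s{W},\s{B}),\qquad
u\mapsto\varphi\circ(\Ker\star u)\]
is bijective for every $\s{W}\in\Db(X)$.
\end{defi}

\begin{lemm}\label{step}
Let $\exc{0},\dots,\exc{m}\in\Db(Y)$ satisfy \eqref{cond}, let
$0\le k\le m$, and let $\varphi\colon\Ker\star\s{A}\to\s{B}$ be
$\exc{i}$-universal for all $i\le k$. Then there is a morphism
\[\varphi'\colon\Ker\star(\TK{\exc{k}}\star\s{A})\to
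\TK{\fun(\exc{k})}\star\s{B}\]
which is $\exc{i}$-universal for all $i<k$ and has
$\cone{\varphi'}\iso\cone{\varphi}$.
\end{lemm}

\begin{proof}
Put $\s{A}':=\TK{\exc{k}}\star\s{A}$ and
$\s{B}':=\TK{\fun(\exc{k})}\star\s{B}$. Lemma \ref{eval} gives a
distinguished triangle
\begin{equation}\label{source}
\exc{k}\boxtimes\s{V}\mor{e}\s{A}\to\s{A}'\to(\exc{k}\boxtimes\s{V})[1]
\end{equation}
in which $e$ is an evaluation. The morphism
$e':=\varphi\circ(\Ker\star e)\colon
\fun(\exc{k})\boxtimes\s{V}\to\s{B}$ is an evaluation too, because the
map it induces is the composition of the two bijections
\[\gHom(\s{W},\s{V})\isomor\gHom(\exc{k}\boxtimes\s{W},\s{A})\isomor
\gHom(\fun(\exc{k})\boxtimes\s{W},\s{B}).\]
So $\cone{e'}\iso\s{B}'$ by Lemma \ref{eval}. The octahedral axiom for
the composition $e'$ gives a morphism of distinguished triangles
\[\xymatrix{
\fun(\exc{k})\boxtimes\s{V} \ar[r]^-{\Ker\star e} \ar@{=}[d] &
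\Ker\star\s{A} \ar[r] \ar[d]^{\varphi} &
\Ker\star\s{A}' \ar[r] \ar[d]^{\varphi'} &
(\fun(\exc{k})\boxtimes\s{V})[1] \ar@{=}[d] \\
\fun(\exc{k})\boxtimes\s{V} \ar[r]^-{e'} & \s{B} \ar[r] &
\s{B}' \ar[r] & (\fun(\exc{k})\boxtimes\s{V})[1]}\]
with $\cone{\varphi'}\iso\cone{\varphi}$, whose top row is the image of
\eqref{source} under $\Ker\star-$.

Let $i<k$ and $\s{W}\in\Db(X)$. Applying $\Ker\star-$ and composing
with the vertical arrows maps the long exact sequence of
$\gHom(\exc{i}\boxtimes\s{W},-)$ on \eqref{source} to that of
$\gHom(\fun(\exc{i})\boxtimes\s{W},-)$ on the bottom row. For the first
column, \eqref{box} and \eqref{kunneth} identify this map with
\[\fun\otimes\id\colon
\gHom(\exc{i},\exc{k})\otimes_{\K}\gHom(\s{W},\s{V})\to
\gHom(\fun(\exc{i}),\fun(\exc{k}))\otimes_{\K}\gHom(\s{W},\s{V}),\]
which is bijective by \eqref{cond}. For the second column it is
bijective because $\varphi$ is $\exc{i}$-universal. By the five lemma
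it is bijective for the third column, which says that $\varphi'$ is
$\exc{i}$-universal.
\end{proof}

\begin{theo}\label{mthm}
For any objects $\exc{0},\dots,\exc{m}\in\Db(Y)$ satisfying
\eqref{cond} there is a distinguished triangle in $\Db(X\times X)$
\begin{equation}\label{tri}
\Ker\star\TK{\exc{0}}\star\cdots\star\TK{\exc{m}}\star\Ker^!\to
\TK{\fun(\exc{0})}\star\cdots\star\TK{\fun(\exc{m})}\to
\cone{\mu_{\Ker}}\mor{+1}.
\end{equation}
If moreover $(\exc{0},\dots,\exc{m})$ is a full exceptional sequence,
then the second arrow is an isomorphism, and therefore
\[\ST{\fun(\exc{0})}\circ\cdots\circ\ST{\fun(\exc{m})}\iso
\FM{\cone{\mu_{\Ker}}}.\]
\end{theo}

\begin{proof}
By \eqref{counit}, the morphism
$\mu_{\Ker}\colon\Ker\star\Ker^!\to\sod$ is $\exc{i}$-universal for all
$i$. Starting from it, apply Lemma \ref{step} for $k=m,m-1,\dots,0$.
The result is a morphism between the first two terms of \eqref{tri}
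with cone $\cone{\mu_{\Ker}}$. For a full exceptional sequence the
first term is zero by Lemma \ref{zero}.
\end{proof}

\section{Applications}\label{appl}

The two relations for divisors quoted in the introduction follow from
Theorem \ref{mthm} as in \cite[Section 5]{C}. The triangle \eqref{tri}
also contains the refinement stated in \cite[Remark 4.3]{C}.

\begin{coro}\label{partial}
Let $(\exc{0},\dots,\exc{m})$ be a full exceptional sequence, let
$0\le n\le m$, and assume \eqref{cond} only for $0\le i<j\le n$. Then
$\ST{\fun(\exc{0})}\circ\cdots\circ\ST{\fun(\exc{n})}$ and
$\FM{\cone{\mu_{\Ker}}}$ have isomorphic restrictions to
$\{\fun(\exc{n+1}),\dots,\fun(\exc{m})\}^\perp$.
\end{coro}

\begin{proof}
Let $\s{B}$ lie in this subcategory. By duality $\FM{\Ker^!}$ is right
adjoint to $\fun$, so
$\FM{\Ker^!}(\s{B})\in\{\exc{n+1},\dots,\exc{m}\}^\perp$. By Lemma
\ref{zero} this object is killed by
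$\ST{\exc{0}}\circ\cdots\circ\ST{\exc{n}}$. Hence the morphism of
functors induced by the second arrow of \eqref{tri}, for the objects
$\exc{0},\dots,\exc{n}$, is invertible at $\s{B}$.
\end{proof}

\begin{rema}
Let $\fun$ be restriction to a smooth hypersurface $X\subset\Ps^m$ of
degree $d\le m+1$, with $m\ge2$, and take $\exc{i}=\so_{\Ps^m}(i)$.
Condition \eqref{cond} holds for $0\le i<j\le d-1$, since
$\so_{\Ps^m}(j-i-d)$ is then acyclic. Moreover
$\cone{\mu_{\Ker}}\iso\delta_*\so_X(-d)[2]$ by the proof of
\cite[Corollary 11.4]{H}. So Corollary \ref{partial} gives
\[\ST{\so_X}\circ\cdots\circ\ST{\so_X(d-1)}\iso\so_X(-d)[2]\otimes-
\qquad\text{on }\{\so_X(d),\dots,\so_X(m)\}^\perp.\]
For $d=m+1$ this is a case of the relation of \cite{CK}. For $d\le m$
it is the known relation behind the fractional Calabi--Yau property of
this subcategory \cite{Ku}.
\end{rema}

\appendix

\section{Triangulated categories}

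We write $\gHom(A,B):=\bigoplus_{n\in\mathbb{Z}}\Hom(A,B[n])$. For a
set $S$ of objects, $S^\perp$ is the full subcategory of those $B$
with $\gHom(A,B)=0$ for all $A\in S$. A cone $\cone{f}$ is the third
vertex of any distinguished triangle on $f$; only its isomorphism
class matters here.

The octahedral axiom \cite{V} is used in the following form. Let
$u\colon P\to A$ and $\varphi\colon A\to B$ be morphisms, and choose
distinguished triangles
\[P\mor{u}A\to A'\to P[1],\qquad
P\mor{\varphi\circ u}B\to B'\to P[1].\]
Then there is $\varphi'\colon A'\to B'$ such that
$(\id_P,\varphi,\varphi')$ is a morphism of triangles and
$\cone{\varphi'}\iso\cone{\varphi}$.

\end{document}
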